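\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathrm{GL}(2)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}_f}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\p}{\partial}

\title[$\G$-Structures, $H$-Flatness and Optimality]{Involutive $\G$-Structures,\\ $H$-Flatness and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

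\begin{abstract}
We show that for every $n\geqslant 4$ the smallest dimension of a group $H$ for which all involutive $\G$-structures in dimension $n$ are $H$-flat is $2n-4$, and we characterise all groups which attain this bound. For $n=4$, where involutive means torsion-free, this solves a problem of Kry\'nski and Mettler. In addition, we show that for four-dimensional $\G$-structures with arbitrary torsion the smallest dimension is eight.
\end{abstract}

\maketitle

\section{Introduction}

A $\G$-structure on an $n$-manifold singles out a rational normal curve in each projectivised cotangent space. The points of these curves are tangent hyperplanes, called $\alpha$-hyperplanes. The structure is \emph{involutive} if every $\alpha$-hyperplane is tangent to a hypersurface all of whose tangent spaces are $\alpha$-hyperplanes. For $n=4$ the involutive structures are the torsion-free ones, which Bryant~\cite{Br} introduced in his work on exotic holonomy. For $n>4$ a torsion-free structure is flat, and involutivity is the natural substitute: it characterises the structures carried by solution spaces of ODEs with vanishing W\"unschmann invariants~\cite{DT,K1}. Ferapontov--Kruglikov~\cite{FK} described involutive structures by an integrable hierarchy and proved that they depend on $2n-4$ functions of three variables. This count is due to Bryant for $n=4$ and had been announced by him in general.

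Given $H\subset\GL(n,\R)$, Kry\'nski--Mettler~\cite{KM} call a structure \emph{$H$-flat} if it has local adapted coframings of the form $h\,\d x$, where $x$ are coordinates and $h$ is $H$-valued. Their main theorem exhibits one group $H$, of dimension four, for which all torsion-free $\G$-structures on $4$-manifolds are $H$-flat. They ask for the smallest dimension that such a group can have.

Here we answer this question, and we do so for all $n\geqslant 4$. Call $H$ \emph{universal} if every involutive $\G$-structure in dimension $n$ is $H$-flat. We construct a universal unipotent group of dimension $2n-4$, which for $n=4$ is the group of~\cite{KM}, and we prove that no group of smaller dimension is universal. Moreover, we characterise the universal groups of dimension $2n-4$ (see Theorem~\ref{thm:main}). They come from the algebras $\R[t]/(f)$, where $f$ has degree $n$ and at most three distinct roots; the group of~\cite{KM} belongs to $f=t^4$. All other groups of dimension at most $2n-4$ are ruled out by a single real-analytic structure. It also follows that for $n=4$ no Abelian group of any dimension is universal.

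The function count of~\cite{Br,FK} suggests the lower bound, but it does not prove it. Requiring $h$ to be $H$-valued may leave much of the coordinate freedom unfixed, so that even for a small group the solutions can involve functions of $n$ variables. We get around this by showing that an involutive structure is formally determined by its restriction to a generic three-dimensional submanifold, and that this restriction can be prescribed freely. We then count jets on that submanifold.

Finally, in Section~\ref{sec:torsion} we drop the assumption on the torsion in dimension four and find that the optimal dimension rises to eight. We do not attempt to classify universal groups of non-minimal dimension.

\section{$\G$-structures and $H$-flatness}

In this section we fix notation and put the involutivity condition into algebraic form. We always assume $n\geqslant 4$. Maps are $C^\infty$ unless stated otherwise, and subgroups are Lie subgroups.

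\subsection{The rational normal curve}

Let $\V_m$ be the space of real forms of degree $m$ in $X_0,X_1$ and put $V=\V_{n-1}$. Writing $P(t)=P(t,1)$, we also regard $V$ as the space of polynomials in $t$ of degree less than $n$. For $\lambda\in\C^2$ let $\omega(\lambda)\in V^*_\C$ be evaluation at $\lambda$, and let $\omega_0(\lambda),\omega_1(\lambda)$ be its partial derivatives with respect to $\lambda$. At $\lambda=(t,1)$ they span the same plane as $\omega(t)=\omega(t,1)$ and $\omega'(t)$. By Hermite interpolation, $\omega(t),\omega'(t),\omega''(t)$ are linearly independent, and so are $\omega(s),\omega'(s),\omega(t),\omega'(t)$ for $s\neq t$.

The points $[\omega(\lambda)]$ form a rational normal curve $\mathcal C$. Its stabiliser $G\subset\GL(V)$ is generated by the scalars and the linear substitutions of $X_0,X_1$. The Lie algebra $\g\simeq\gl(2,\R)$ of $G$ consists of the operators $l_0\p_{X_0}+l_1\p_{X_1}$ with $l_0,l_1\in\V_1$. In terms of $t$ these are
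\begin{equation}\label{eq:g}
P\mapsto cP+\beta P'-\tfrac{n-1}{2}\beta'P,\qquad c\in\R,\quad\deg\beta\leqslant 2.
\end{equation}

\subsection{Involutivity and $H$-flatness}

A $\G$-structure on an $n$-manifold $M$ is a reduction $B\to M$ to $G$ of the bundle of $V$-valued coframes. For a coframing $\eta$ we write $\eta(t)=\omega(t)\circ\eta$. We call $\eta$, and the structure that it defines, \emph{involutive} if
\begin{equation}\label{eq:inv}
\Phi(t):=\eta(t)\wedge\eta'(t)\wedge\d\eta(t)=0\quad\text{for all }t.
\end{equation}
If $\eta$ is multiplied by a $G$-valued function, the coefficients of $\Phi$ undergo an invertible linear substitution. Hence~\eqref{eq:inv}, as well as its validity to a given order at a point, depends only on $B$. For $n=4$ condition~\eqref{eq:inv} holds if and only if $B$ is torsion-free; see~\cite[\S1.3]{FK} or~\cite[\S4]{KM}.

\begin{rmk}
This agrees with the definition in the introduction. If $\eta(t)$ vanishes on a hypersurface, $t$ being a function on it, then so does $\d\eta(t)+\d t\wedge\eta'(t)$, which gives $\Phi(t)=0$ there. Conversely, the level sets of the functions $z(\cdot,y)$ in Lemma~\ref{lem:pfaff} below are the required hypersurfaces.
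\end{rmk}

For a subgroup $H\subset\GL(V)$, the structure $B$ is \emph{$H$-flat} if near each point it has a section $h\,\d x$, with $V$-valued coordinates $x$ and an $H$-valued map $h$. Since $x$ may be changed linearly, we can arrange that $h=\Id$ at the given point. For the same reason, conjugating $H$ by an element of $G$ does not affect $H$-flatness. We put
$$
\nu(H)=\dim\h-\dim(\h\cap\g)\leqslant\dim H,
$$
where $\h$ is the Lie algebra of $H$. This is the dimension of the $H$-orbit of $\mathcal C$.

\subsection{The involutivity condition in algebraic form}

For $\lambda\neq0$ let $\Pi_\lambda\subset V_\C$ be the common kernel of $\omega_0(\lambda)$ and $\omega_1(\lambda)$. It consists of the multiples of $(\lambda_1X_0-\lambda_0X_1)^2$. Division by this factor identifies $\Pi_\lambda^*$ with the complexification of the fixed $(n-2)$-dimensional space $Q=\V_{n-3}^*$. For $\xi\in V^*$ and $a\in\gl(V)$ we set
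$$
\hat\xi(\lambda)=\xi|_{\Pi_\lambda},\qquad\hat a(\lambda)=(\omega(\lambda)\circ a)|_{\Pi_\lambda},
$$
so that $\hat\xi\in\V_2\otimes Q$ and $\hat a\in\V_{n+1}\otimes Q$. Define
$$
\tau\colon V^*\otimes\gl(V)\to\V_{n+3}\otimes\Lambda^2Q,\qquad\xi\otimes a\mapsto\hat\xi\wedge\hat a.
$$
If $\eta=h\,\d x$, then $\d\eta=\d h\,h^{-1}\wedge\eta$, and~\eqref{eq:inv} says that $\d\eta(t)$ vanishes on $\eta^{-1}(\Pi_{(t,1)})$. Therefore $\eta$ is involutive if and only if
\begin{equation}\label{eq:pde}
\tau(\Theta)=0,\quad\text{where }\ \d h\,h^{-1}=\Theta\circ\eta.
\end{equation}

A subspace $E\subset V$ is \emph{non-characteristic} if $\omega_0(\lambda),\omega_1(\lambda)$ are independent on $E_\C$ for all $\lambda\in\C^2\setminus\{0\}$. A generic three-dimensional subspace is non-characteristic, because a generic linear space of codimension three misses the tangent surface of $\mathcal C$.

\begin{lem}\label{lem:kernel}
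Let $E$ be non-characteristic and let $a\colon E\to V$ be linear. Then $\omega(t)\wedge\omega'(t)\wedge(\omega(t)\circ a)$ vanishes on $E$ for all $t$ if and only if $a$ is the restriction of an element of $\g$. This element is unique. In particular, the map $a\mapsto\hat a$ on $\gl(V)$ has kernel $\g$.
\end{lem}

\begin{proof}
The condition means that $\omega\circ a=l_0\omega_0+l_1\omega_1$ on $E$. The coefficients $l_i$ are unique, holomorphic on $\C^2\setminus\{0\}$ and homogeneous of degree one. So they are linear, and they are real by uniqueness.
\end{proof}

\section{The optimal groups}

Let $f\in\R[t]$ be monic of degree $n$ with $r$ distinct complex roots. We identify $V$ with the algebra $R=\R[t]/(f)$ and define
$$
K_f=\{P\mapsto u\,\sigma(P)\ :\ u\in R^\times,\ \sigma\in\mathrm{Aut}(R)\}\subset\GL(V).
$$
Geometrically, $K_f$ preserves the subscheme of length $n$ which $f$ cuts out on $\mathcal C$. Its Lie algebra $\kf$ consists of the operators
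$$
P\mapsto\alpha P+\beta P'\bmod f,\qquad\alpha,\beta\in R,\quad\beta=0\text{ at the roots of }f,
$$
so $\dim\kf=2n-r$. An operator~\eqref{eq:g} lies in $\kf$ if and only if its $\beta$ vanishes at the roots of $f$. Hence $\dim(\kf\cap\g)=\max(4-r,1)$ and
\begin{equation}\label{eq:nu}
\nu(K_f)=\min(2n-4,\,2n-r-1).
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geqslant4$. For a subgroup $H\subset\GL(V)$ with $\nu(H)\leqslant2n-4$ the following are equivalent:
\begin{enumerate}
\item[(i)] every involutive $\G$-structure in dimension $n$ is $H$-flat;
\item[(ii)] $\nu(H)=2n-4$ and, after conjugation by an element of $G$, we have $\h\subset\kf$ for some monic $f\in\R[t]$ of degree $n$.
\end{enumerate}
In this case $f$ has at most three distinct complex roots. Moreover, there is one real-analytic involutive $\G$-structure on a ball which, for every $H$ with $\nu(H)\leqslant2n-4$ violating \textup{(ii)}, is not $H$-flat on any non-empty open subset.
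\end{thm}

\begin{cor}\label{cor:dim}
The smallest dimension of a universal group is $2n-4$. It is attained by the unipotent group $H_n\subset\mathrm{SL}(V)$ of the maps
$$
P\mapsto u\cdot(P\circ\phi)\bmod t^n,\qquad u\equiv1\bmod t,\quad\phi\equiv t\bmod t^3.
$$
\end{cor}

\begin{proof}
The Lie algebra of $H_n$ is the subalgebra of $\mathfrak k_{t^n}$ given by $t\mid\alpha$ and $t^3\mid\beta$. It has dimension $(n-1)+(n-3)$ and meets $\g$ trivially by~\eqref{eq:g}.
\end{proof}

\begin{ex}
Let $n=4$. Taking $u=1+at+ct^2+dt^3$ and $\phi=t+(b-c)t^3$, we find that in the basis $t^3,t^2,t,1$ the group $H_4$ consists of the matrices on the left below. This is the group of~\cite{KM}.
$$
\begin{pmatrix}1&a&b&d\\0&1&a&c\\0&0&1&a\\0&0&0&1\end{pmatrix},\qquad\qquad
\begin{pmatrix}1&0&0&0\\a&b&0&0\\0&0&c&0\\0&0&0&d\end{pmatrix}.
$$
The matrices on the right, with $b,c,d>0$ and acting on the coordinates $P(0),P'(0),P(1),P(-1)$, form another universal group of dimension four. It belongs to $f=t^2(t^2-1)$ and is not nilpotent.
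\end{ex}

\begin{rmk}
Every $f$ with $r\leqslant3$ gives a universal group of dimension exactly $2n-4$. For $r=1$ it is a conjugate of $H_n$. For $r=2$ take the subgroup of $K_f$ which fixes $\omega(t)$ at both roots, and for $r=3$ take $K_f\cap\mathrm{SL}(V)$. The normal form of~\cite[Theorem 1]{FK} uses $n$ distinct points of $\mathcal C$. By~\eqref{eq:nu}, their stabiliser is too small to be universal.
\end{rmk}

\begin{cor}
The Lie algebra of a universal group with $\nu(H)=2n-4$ is solvable and not Abelian. For $n=4$ no Abelian subgroup of $\GL(V)$ is universal.
\end{cor}

\begin{proof}
Over $\C$ the algebra $\kf$ is the direct sum of the solvable algebras $\mathfrak k_{t^m}$, where $m$ runs through the multiplicities of the roots. An Abelian subalgebra of $\mathfrak k_{t^m}$ has dimension at most $m$. This is clear if all its $\beta$'s vanish. Otherwise let $j\geqslant1$ be the least order of vanishing of a $\beta$. The $\beta$'s then span at most $m-j$ dimensions, while the elements with $\beta=0$ satisfy $t^j\alpha'\equiv0\bmod t^m$ and so span at most $j$ dimensions. Thus Abelian subalgebras of $\kf$ have dimension at most $n$, whereas $\dim(\h+\R\,\Id)\geqslant2n-3>n$.

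Commuting $4\times4$ matrices span at most five dimensions~\cite{Sch}. Applying this to $\h+\R\,\Id$, we see that for $n=4$ every Abelian $H$ has $\nu(H)\leqslant4$, so Theorem~\ref{thm:main} applies to it.
\end{proof}

The implication (ii)$\Rightarrow$(i) is proved in Section~\ref{sec:coord}, and the rest of Theorem~\ref{thm:main} in Sections~\ref{sec:cauchy} and~\ref{sec:opt}.

\section{Adapted coordinates}\label{sec:coord}

The construction uses the contact three-fold of an involutive structure, which goes back to Bryant~\cite{Br}. The idea of taking coordinates from $\alpha$-hypersurfaces appears in~\cite{FK}, and for $f=t^n$ our coordinates are initial values for the ODE used in~\cite{K1,KM}. For non-real roots we need a complex structure, which for $n=4$ is closely related to the one studied in~\cite{K2}.

\begin{lem}\label{lem:pfaff}
Let $\eta$ be an involutive coframing near $p\in M$ and let $t_0\in\C$. Put $\K=\R$ if $t_0$ is real and $\K=\C$ otherwise. Then there are $\K$-valued functions $\rho,y,z$ near $(p,t_0)\in M\times\K$, holomorphic in the second variable if $\K=\C$, such that
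$$
\eta_q(t)=\rho(q,t)\,(\d_Mz)\big(q,y(q,t)\big),\qquad\rho(p,t)=1,\quad y(p,t)=t.
$$
Here $\d_M$ denotes the differential in the first variable.
\end{lem}

\begin{proof}
Regard $\eta(t)$ as a $\K$-valued $1$-form $\vartheta$ on $M\times\K$. By~\eqref{eq:inv} we have $\d_M\eta(t)=\eta(t)\wedge\alpha+\eta'(t)\wedge\beta$ for some $1$-forms $\alpha,\beta$ on $M$ which depend smoothly on $t$. Hence
$$
\d\vartheta=\vartheta\wedge\alpha+\eta'(t)\wedge(\beta-\d t).
$$
The $\K$-valued vector fields $\Xi$ with $\vartheta(\Xi)=0$ and $\mathcal L_\Xi\vartheta$ proportional to $\vartheta$ are closed under brackets. They are the sections of the annihilator $\mathcal D$ of the rank three bundle $I$ spanned by $\eta(t),\eta'(t),\d t-\beta$.

We claim that $I$ is locally spanned by the differentials of the components of a submersion $Z$ to $\K^3$. For $\K=\R$ this is the Frobenius theorem. For $\K=\C$ we have $I\cap\bar I=0$, since $\eta(t),\eta'(t),\eta(\bar t),\eta'(\bar t)$ are independent. Together with $[\mathcal D,\mathcal D]\subset\mathcal D$, this is the hypothesis under which Nirenberg's complex Frobenius theorem~\cite{Ni} provides $Z$.

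Write $\vartheta=\sum\rho_i\,\d Z^i$. The ratios of the $\rho_i$ are annihilated by $\mathcal D$, so they are functions of $Z$, holomorphic if $\K=\C$. Thus $\vartheta$ is a multiple of the pullback of a contact form on an open subset of $\K^3$. By Darboux's theorem
$$
\vartheta=\rho\,(\d z-w\,\d y),
$$
where $\d z,\d w,\d y$ span $I$. If $\K=\C$, then $\p_{\bar t}\in\mathcal D$, so $z,w,y$, and hence $\rho$, are holomorphic in $t$. We have $\vartheta(\p_t)=0$ but $\p_t\notin\mathcal D$, so $y_t$ and $w_t$ do not both vanish. Passing to $(z-wy,-y,w)$ in place of $(z,w,y)$ if necessary, we may assume $y_t\neq0$. Express $z$ as a function of $(q,y)$. Then $\vartheta(\p_t)=0$ gives $w=z_y$, so $\vartheta=\rho\,\d_Mz$. The normalisation at $p$ is obtained by reparametrising $y$ and multiplying $z$ by a function of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
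Let $\h\subset\kf$ and $\nu(H)=2n-4$. By~\eqref{eq:nu} we have $r\leqslant3$ and
\begin{equation}\label{eq:sum}
\kf=(\kf\cap\g)+\h.
\end{equation}
Let $\eta$ be a section of an involutive structure $B$ near $p$. Let $t_j$ be the roots of $f$ and $m_j$ their multiplicities. Choose $\rho_j,y_j,z_j$ at $t_j$ as in Lemma~\ref{lem:pfaff}, with conjugate choices at conjugate roots. Define $x(q)\in V$ to be the real polynomial of degree less than $n$ with
$$
x(q)(t)\equiv z_j(q,t)\mod(t-t_j)^{m_j}\quad\text{for all }j.
$$
Then $\d x=\eta$ at $p$, so $x$ is a coordinate system near $p$.

Define $s_j(q)$ near $t_j$ by $y_j(q,s_j(q))=t_j$. As $r\leqslant3$, there is a real M\"obius transformation $\mu_q(t)=(at+b)/(ct+d)$ with $\mu_q(t_j)=s_j(q)$ for all $j$, whose matrix is smooth in $q$ and is the identity at $p$. Replace $\eta(t)$ by $(ct+d)^{n-1}\eta(\mu_q(t))$, which is again a section of $B$, and change $\rho_j,y_j$ accordingly. Now $y_j(q,t_j)=t_j$, and therefore
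$$
\eta_q(t)\equiv\rho_j(q,t)\,\d x\big(y_j(q,t)\big)\mod(t-t_j)^{m_j}.
$$
Let $u_q,\phi_q\in R$ agree modulo $(t-t_j)^{m_j}$ with $\rho_j(q,\cdot)$ and $y_j(q,\cdot)$, respectively, for all $j$. Then $k_q(P)=u_q\cdot(P\circ\phi_q)$ defines a map $k$ into $K_f$ near $p$, with $k_p=\Id$ and $\eta=k\,\d x$. By~\eqref{eq:sum} and the implicit function theorem, $k=gh$ near $p$ for smooth maps $g$ into $G$ and $h$ into $H$. So $h\,\d x=g^{-1}\eta$ is a section of $B$.
\end{proof}

\section{The Cauchy problem}\label{sec:cauchy}

In this section $\Sigma\subset V$ is a non-characteristic subspace of dimension three. We choose a basis $e_1,\dots,e_n$ of $V$ whose first three vectors span $\Sigma$. Let $\xi^1,\dots,\xi^n$ be the dual basis and let $E_m$ be the span of $e_1,\dots,e_m$. The following two propositions are the form of the function count of~\cite{Br,FK} that we need.

\begin{ppn}\label{ppn:exist}
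Let $c$ be a real-analytic $V$-valued $1$-form near $0\in\Sigma$ whose value at $0$ is the inclusion. Then $c$ is the pullback of a real-analytic involutive coframing $\eta$, defined near $0\in V$, with $\eta_0=\Id$.
\end{ppn}

\begin{proof}
For $3\leqslant m\leqslant n-1$ and $a\in\gl(V)$ let $\pi_m(a)$ be the restriction of $\omega\wedge\omega'\wedge(\omega\circ a)$ to $E_m$. By Lemma~\ref{lem:kernel} the linear map $\pi_m$ has rank $nm-4$, and
\begin{equation}\label{eq:count}
\sum_{m=3}^{n-1}(nm-4)=(n+4)\binom{n-2}{2}=\dim(\V_{n+3}\otimes\Lambda^2Q).
\end{equation}
For $\Theta=\sum_{i\geqslant4}\xi^i\otimes a_i$, the equation $\tau(\Theta)=0$ is equivalent to the vanishing of $\omega\wedge\omega'\wedge\sum\xi^i\wedge(\omega\circ a_i)$. Inserting $e_{m+1}$ into this form and restricting to $E_m$ gives $\pi_m(a_{m+1})$ plus terms in $a_4,\dots,a_m$. By this triangular structure and~\eqref{eq:count}, $\tau$ is surjective already on $\Sigma^\perp\otimes\gl(V)$. In particular, each linear map $\Sigma\to\gl(V)$ extends to an element of $\ker\tau$.

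On $V\times\GL(V)$ put $\eta=h\,\d x$ and consider the ideal generated by the $4$-forms $\Phi(t)$ and their exterior derivatives. An $n$-plane transverse to the fibres is given by $\d h\,h^{-1}=\Theta\circ\eta$, and the $\Phi(t)$ vanish on it if and only if $\tau(\Theta)=0$. In that case we may write $\d\eta(t)=\eta(t)\wedge\alpha+\eta'(t)\wedge\beta$ on the plane, with $\alpha,\beta$ smooth in $t$. Then $\d\eta'(t)\equiv\eta''(t)\wedge\beta$ modulo $\eta(t),\eta'(t)$, so
$$
\d\Phi(t)=\eta'(t)\wedge\d\eta(t)\wedge\d\eta(t)-\eta(t)\wedge\d\eta'(t)\wedge\d\eta(t)
$$
vanishes on the plane as well. Thus the transverse integral $n$-planes form a smooth manifold whose codimension is the number~\eqref{eq:count}.

Choose an analytic map $h$ from a neighbourhood of $0\in\Sigma$ to $\GL(V)$, with $h(0)=\Id$ and $h\,\d x=c$ on $\Sigma$. Its graph is an integral manifold for degree reasons. Extend $\d h_0$ to some $\Theta\in\ker\tau$ and consider the flag formed by the graphs of $\Theta|_{E_m}$. For $3\leqslant m\leqslant n-1$, a vertical vector $a$ in the $m$-th polar space satisfies $\pi_m(a)=0$, so this polar space has codimension at least $nm-4$.

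Cartan's test~\cite[Theorem III.1.11]{BCG} states that the codimension of the space of integral $n$-planes is at least the sum of the codimensions of the polar spaces, and that the flag is regular if this space is smooth and equality holds. By~\eqref{eq:count}, our flag is regular. Repeated application of the Cartan--K\"ahler theorem~\cite[Theorem III.2.2]{BCG} now extends the graph of $h$ to an analytic integral $n$-manifold tangent to the graph of $\Theta$. This is the graph of the desired coframing.
\end{proof}

\begin{ppn}\label{ppn:unique}
Let $\eta,\zeta$ be $k$-jets of coframings at $0\in V$ which equal $\Id$ at $0$, satisfy~\eqref{eq:inv} to order $k-1$ and have the same pullback to $\Sigma$. Then $\zeta=g\,\phi^*\eta$ as $k$-jets, for a $G$-valued map $g$ and a local diffeomorphism $\phi$ fixing $0$.
\end{ppn}

\begin{proof}
Suppose that $\zeta-\eta=\psi+O(|x|^{j+1})$, where $1\leqslant j\leqslant k$ and the $V$-valued $1$-form $\psi$ has homogeneous coefficients of degree $j$. Then $\psi$ pulls back to zero on $\Sigma$. Comparing the terms of degree $j-1$ in~\eqref{eq:inv} gives
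\begin{equation}\label{eq:lin}
\omega(t)\wedge\omega'(t)\wedge\d\psi(t)=0.
\end{equation}
We claim that $\psi=\d\Xi+\gamma\,\d x$, where $\Xi\colon V\to V$ and $\gamma\colon V\to\g$ are homogeneous polynomials of degrees $j+1$ and $j$ which vanish on $\Sigma$. Granting this, we replace $\eta$ by $e^\gamma(\Id+\Xi)^*\eta$. This preserves the hypotheses and makes $\eta$ and $\zeta$ agree to order $j$, so the proposition follows by induction on $j$.

All forms $\d\Xi+\gamma\,\d x$ satisfy~\eqref{eq:lin}. Hence it suffices to show that if $\psi$ pulls back to zero on $E_m$, $m\geqslant3$, then subtracting such forms makes it pull back to zero on $E_{m+1}$. Give the coordinate $y=\xi^{m+1}$ and its differential weight one. On $E_{m+1}$ the part of $\psi$ of lowest weight is
$$
y^i\psi_i+y^{i-1}v\,\d y,\qquad i\geqslant1,
$$
with a $1$-form $\psi_i$ and a function $v$ on $E_m$. Subtracting $\d(y^iv/i)$, we may assume $v=0$. Insert $\p_y$ into~\eqref{eq:lin} and take the coefficient of $y^{i-1}$. This shows that $\omega\wedge\omega'\wedge\psi_i(t)=0$ on $E_m$. By Lemma~\ref{lem:kernel}, $\psi_i$ is the pullback of $\gamma_i\,\d x$ for a $\g$-valued polynomial $\gamma_i$ on $E_m$. Subtracting $y^i\gamma_i\,\d x$ raises the lowest weight. As the weight is at most $j+1$, the process ends. All polynomials used are divisible by $y$, so they vanish on $\Sigma$.
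\end{proof}

\section{Optimality}\label{sec:opt}

For a subgroup $H$ we put $W=\{\hat a:a\in\h\}\subset\V_{n+1}\otimes Q$. By Lemma~\ref{lem:kernel}, $\dim W=\nu(H)$. Let $\mathcal A\subset V^*\otimes W$ be the kernel of $\xi\otimes w\mapsto\hat\xi\wedge w$. We first show that a group with $\nu(H)=2n-4$ must satisfy (ii) if~\eqref{eq:pde} imposes no first order constraint on the restriction of $h$ to a three-dimensional subspace.

\begin{ppn}\label{ppn:alg}
Let $\nu(H)=2n-4$. Suppose that the restriction map $\mathcal A\to\Sigma^*\otimes W$ is surjective for some three-dimensional non-characteristic $\Sigma\subset V$. Then $H$ satisfies \textup{(ii)}.
\end{ppn}

\begin{proof}
In the first three steps all spaces are complexified.

\smallskip\noindent\emph{Step 1. A common factor.}
Let $v(\lambda)\in\Sigma$ be the cross product of $\omega_0(\lambda)|_\Sigma$ and $\omega_1(\lambda)|_\Sigma$. It is homogeneous of degree $2n-4$ and spans $\Sigma\cap\Pi_\lambda$ for each $\lambda\neq0$. For $\xi\in V^*$ and $w=\hat a\in W$ put
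$$
q_\xi=\xi(v)\in\V_{2n-4},\qquad u_w=\omega(av)\in\V_{3n-5}.
$$
These are the values of $\hat\xi$ and $w$ on $v$. The forms $q_\xi$ have no common root. Also, $q_\xi\neq0$ for $\xi\notin\Sigma^\perp$. Otherwise $\xi|_\Sigma$ would be a combination of $\omega_0,\omega_1$ whose coefficients are holomorphic on $\C^2\setminus\{0\}$ and homogeneous of negative degree, hence zero.

Let $\xi^4,\dots,\xi^n$ be a basis of $\Sigma^\perp$. By hypothesis, for any $\xi$ and $w$ there are $w_j\in W$ with $\hat\xi\wedge w=\sum_j\hat\xi^j\wedge w_j$. Inserting $v$ gives
\begin{equation}\label{eq:key}
q_\xi\,w=u_w\,\hat\xi-\sum_ju_{w_j}\hat\xi^j.
\end{equation}
So the $u_w$ are not all zero. Let $f$ be their greatest common divisor. By~\eqref{eq:key}, $f$ divides every $w\in W$. The quotients $u_w/f$ form a space $U\subset\V_e$ without common roots, where $e=3n-5-\deg f$, and $\dim U\leqslant2n-4$.

\smallskip\noindent\emph{Step 2. Reduction modulo $q_\xi$.}
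Fix $\xi\notin\Sigma^\perp$ and an affine parameter $t$ for which $q_\xi$ has no root at infinity. The algebra $S=\C[t]/(q_\xi)$ has dimension $2n-4$. We claim that the natural map $U\to S$ is surjective, except when $[\xi|_\Sigma]$ lies in a certain finite subset of $\mathbb P(\Sigma^*)$.

Since $\Sigma$ is non-characteristic, the $\hat\xi^j(t)$ form a basis of the annihilator of $v(t)$ in $\Pi_{(t,1)}^*$ for each $t$. Hence $\hat\xi\equiv\sum\mu_j\hat\xi^j\bmod q_\xi$ for unique $\mu_j\in S$. Dividing~\eqref{eq:key} by $f$, we obtain $\mu_j\,u_w/f=u_{w_j}/f$ in $S$. Thus the image of $U$ in $S$ is stable under multiplication by the $\mu_j$. Furthermore,
\begin{equation}\label{eq:tangent}
\xi-\sum_j\mu_j\xi^j\equiv\alpha\,\omega+\beta\,\omega'\mod q_\xi
\end{equation}
for some $\alpha,\beta\in S$. The left-hand side is non-zero at each root, and distinct tangent lines of $\mathcal C$ are disjoint. So the $\mu_j$ separate the roots of $q_\xi$, and the unital algebra which they generate contains all idempotents of $S$. It therefore suffices to show that $U$ surjects onto the local factor $S_{t_0}$ at each root $t_0$.

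The image of $U$ in $S_{t_0}$ contains a unit. It is thus all of $S_{t_0}$ if $t_0$ is a simple root or if some $\mu_j'(t_0)\neq0$, because then the $\mu_j$ generate $S_{t_0}$. In the remaining case we may differentiate~\eqref{eq:tangent} at $t_0$. The coefficient of $\omega''$ gives $\beta(t_0)=0$, so $\xi|_\Sigma$ is proportional to $\omega(t_0)|_\Sigma$. For generic $\xi$ this does not occur, and we conclude that $\dim U=2n-4$.

Now let $\xi|_\Sigma=\omega(t_0)|_\Sigma$. Up to a constant, $q_\xi(t)$ is the determinant of $\omega(t_0),\omega(t),\omega'(t)$ on $\Sigma$, and $q_\xi''(t_0)$ is the Wronskian of a basis of $\Sigma$ at $t_0$. So $\dim S_{t_0}=2$ for all but finitely many $t_0$. Since $\dim U\geqslant2$, the space $U$ surjects onto $1$-jets at all but finitely many $t_0$. This proves the claim.

\smallskip\noindent\emph{Step 3. The degree of $f$.}
We have $e\geqslant\dim U-1=2n-5$. By Step 2, the map
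$$
U\oplus\V_{e-2n+4}\to\V_e,\qquad(u,b)\mapsto u+q_\xi b,
$$
where $\V_{-1}=0$, is an isomorphism for all but finitely many $[\xi|_\Sigma]$. Its determinant is a homogeneous polynomial of degree $e-2n+5$ on $\Sigma^*$. It has only finitely many zeros in the complex projective plane, so its degree is zero. Hence $\deg f=n$, and comparing dimensions gives
\begin{equation}\label{eq:W}
W=f\cdot(\V_1\otimes Q).
\end{equation}

\smallskip\noindent\emph{Step 4. The Lie bracket.}
As $W$ is real, we may take $f$ real. Conjugating $H$ by an element of $G$, we may assume that $f$ is monic of degree $n$ in $t$. The covectors $\omega(t),\omega'(t)$ and the coefficient functionals of $t^2,\dots,t^{n-1}$ form a basis of $V^*\otimes\R[t]$ over $\R[t]$, and the latter functionals restrict to a basis of $Q\otimes\R[t]$. So by~\eqref{eq:W}, for $a\in\h$ we can write
$$
aP=D_aP+f\,\kappa_a(P),\qquad D_a=\alpha_a+\beta_a\p_t,
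$$
with $\alpha_a,\beta_a\in\R[t]$ and $\kappa_a\in V^*\otimes\R[t]$. The restriction of $\kappa_a(t)$ to $\Pi_{(t,1)}$ is $\hat\kappa_a=\hat a/f$. For $a,b\in\h$ we compute
$$
[a,b]P\equiv[D_a,D_b]P+f'\big(\beta_a\kappa_b(P)-\beta_b\kappa_a(P)\big)\mod f.
$$
The operator $[D_a,D_b]$ is of first order and $[a,b]\in\h$. Restricting to $\Pi_{(t,1)}$, we therefore obtain
$$
f'\,(\beta_a\hat\kappa_b-\beta_b\hat\kappa_a)\equiv0\mod f.
$$
Hence $\beta_a\hat\kappa_b=\beta_b\hat\kappa_a$ at every root of $f$. By~\eqref{eq:W}, the values of the $\hat\kappa_b$ at a root span $Q_\C$, which has dimension $n-2\geqslant2$. This forces $\beta_a$ to vanish at the root. Thus $a\in\kf$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Call $H$ \emph{deficient} if $\nu(H)\leqslant2n-4$ and (ii) fails. It remains to construct the structure in the last assertion of the theorem, as this also proves (i)$\Rightarrow$(ii). We use the standard properties of semialgebraic sets and their dimension~\cite[Chapter 2]{BCR}.

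Fix a three-dimensional non-characteristic $\Sigma$ and put $N_k=\binom{k+3}{3}$. Let $J_k$ be the affine space of $k$-jets at $0$ of $V$-valued $1$-forms on $\Sigma$ whose value at $0$ is the inclusion. Then
$$
\dim J_k=3n(N_k-1).
$$
Let $Y_k\subset J_k$ consist of the jets of $\eta|_\Sigma$, where $\eta$ is an involutive coframing near $0\in V$ with $\eta_0=\Id$ whose structure is $H$-flat for some deficient $H$. We show that $Y_k$ lies in a semialgebraic set of dimension at most $(3n-1)N_k+O(k^2)$.

Let $\eta$ and $H$ be as just described and put $\nu=\nu(H)$. Choose $a_1,\dots,a_\nu\in\h$ such that the $\hat a_i$ form a basis of $W$. Near the identity, each element of $H$ is smoothly the product of an element of $H\cap G$ and some $\exp(\sum s^ia_i)$. Hence
\begin{equation}\label{eq:form}
\eta=g\,\chi^*\zeta,\qquad\zeta=\exp\Big(\sum s^i(x)\,a_i\Big)\d x,\qquad s(0)=0,
\end{equation}
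where $g$ is $G$-valued, $\chi$ is a local diffeomorphism fixing $0$, and $\zeta$ is involutive. Choose a linear injection $\iota\colon\R^3\to V$ with non-characteristic image for which the map
$$
\mathcal A\to\Hom(\R^3,W),\qquad\Theta\mapsto\Theta\circ\iota,
$$
has the largest possible rank $\ell$ among all $\iota\in\Hom(\R^3,V)$. This is possible because both conditions are generic. Put $b=s\circ\iota$ and $h=\exp(\sum b^ia_i)$, so that $\iota^*\zeta=h\iota$.

If $\nu\leqslant2n-5$, the jet $j^kb$ ranges over a space of dimension at most $(2n-5)N_k$. If $\nu=2n-4$, then $\ell<3\nu$ by Proposition~\ref{ppn:alg}, and we obtain an equation for $b$ as follows. Choose $\Theta_1,\dots,\Theta_\ell\in\mathcal A$ such that the $\Theta_i\circ\iota$ are independent, and complete these to a basis of $\Hom(\R^3,W)$ by $\epsilon_0,\dots,\epsilon_{3\nu-\ell-1}$. For $\iota'\in\Hom(\R^3,V)$ and $\sigma\in\Hom(\R^3,\h)$ put
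$$
L(\iota',\sigma)=\det(\Theta_1\circ\iota',\dots,\Theta_\ell\circ\iota',\hat\sigma,\epsilon_1,\dots,\epsilon_{3\nu-\ell-1}),
$$
and extend $L$ linearly to $\sigma\in\Hom(\R^3,\gl(V))$. It has degree less than $3\nu$ in $\iota'$, so it lies in a finite-dimensional space which depends only on $n$. By the maximality of $\ell$, it vanishes whenever $\sigma$ is $\h$-valued and $\hat\sigma\in\mathcal A\circ\iota'$. Applying~\eqref{eq:pde} to $\zeta$, we get
\begin{equation}\label{eq:constraint}
L(h\iota,\d h\,h^{-1})=0.
\end{equation}
This equation is linear in $\d b$. At $b=0$ it reads $L(\iota,\sum a_i\,\d b^i)=0$, which is non-trivial, so it can be solved for one derivative $\p_jb^i$. Consequently, a $k$-jet $j^kb$ satisfying~\eqref{eq:constraint} to order $k-1$ is determined by the jets of the other $2n-5$ components of $b$ and the jet of $b^i$ on a coordinate plane.

Let $T_k$ be the set of all tuples $(a_1,\dots,a_\nu,\iota,L,j^kb)$ with $\nu\leqslant2n-4$, $a_i\in\gl(V)$, $b(0)=0$ and $\iota$ injective with non-characteristic image. For $\nu=2n-4$ we also require that~\eqref{eq:constraint} is non-trivial at $b=0$ and holds to order $k-1$; for smaller $\nu$ we set $L=0$. Since $j^kh$ is polynomial in the $a_i$ and $j^kb$, the set $T_k$ is semialgebraic, and
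$$
\dim T_k\leqslant(2n-5)N_k+O(k^2).
$$

Now consider the pairs in $T_k\times J_k$ for which there exist
\begin{itemize}
\item a $k$-jet of a coframing $\zeta$ with $\zeta_0=\Id$ and $\iota^*\zeta=h\iota$, satisfying~\eqref{eq:inv} to order $k-1$, and
\item a $k$-jet of a map $g\colon\Sigma\to G$ and a $(k+1)$-jet of a map $\chi\colon\Sigma\to V$ with $\chi(0)=0$,
\end{itemize}
such that the given element of $J_k$ equals $g\,\chi^*\zeta$. These pairs form a semialgebraic set, and by~\eqref{eq:form} its projection to $J_k$ contains $Y_k$. By Proposition~\ref{ppn:unique}, applied to $\iota(\R^3)$, two choices of $\zeta$ for the same tuple differ by a diffeomorphism and a $G$-valued map, and these can be absorbed into $\chi$ and $g$. So each fibre over $T_k$ has dimension at most $4N_k+nN_{k+1}$. The total dimension is at most $(3n-1)N_k+O(k^2)$, as claimed.

For large $k$ this is less than $\dim J_k$, so some non-zero polynomial $F$ on $J_k$ vanishes on $Y_k$. Choose a polynomial $1$-form $c$ on $\Sigma$ with $F(j^kc)\neq0$. By Proposition~\ref{ppn:exist}, it extends to an analytic involutive coframing $\eta$ on a ball around $0$. For $q$ in the ball let $\eta^{(q)}$ be the pullback of $\eta$ under the affine map $x\mapsto q+\eta_q^{-1}x$, so that $\eta^{(q)}_0=\Id$. The function
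$$
q\mapsto F\big(j^k\eta^{(q)}|_\Sigma\big)
$$
is analytic and non-zero at $q=0$. It vanishes on every open set on which the structure is $H$-flat for a deficient $H$. Hence every such open set is empty.
\end{proof}

\section{Structures with torsion}\label{sec:torsion}

In dimension four the optimal dimension can also be found without any condition on the torsion.

\begin{thm}
Let $n=4$ and let $H\subset\GL(V)$ be the eight-dimensional subgroup which fixes $X_0^3$ and $X_1^3$. Then every $\G$-structure in dimension four is $H$-flat. No subgroup of smaller dimension has this property.
\end{thm}

\begin{proof}
Let $\eta$ be a section of the structure near $p$ and let $\tilde{\mathcal C}\subset V$ be the surface of non-zero perfect cubes. We look for a local parametrisation $F(s_1,\dots,s_4)$ of $M$ and $\tilde{\mathcal C}$-valued functions $v_1,v_2$ with $\eta(\p_iF)=v_i$ for $i=1,2$. Consider the system
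$$
\p_1F=\eta^{-1}v_1,\qquad\p_1v_2-\p_2v_1=\d\eta(\eta^{-1}v_1,\eta^{-1}v_2).
$$
For independent cubes we have $V=T_{v_1}\tilde{\mathcal C}\oplus T_{v_2}\tilde{\mathcal C}$. So the second equation prescribes both $\p_1v_2$ and $\p_2v_1$ as smooth functions of $F,v_1,v_2$.

Let $s_3,s_4$ parametrise a surface through $p$ which is transverse to the plane spanned by $\eta^{-1}X_0^3$ and $\eta^{-1}X_1^3$. On $s_2=0$ we prescribe $v_1=X_0^3$. On $s_1=0$ we prescribe $v_2=X_1^3$, and we let $F$ be given by the flow of $\eta^{-1}X_1^3$ for time $s_2$, starting from the surface. This is a Goursat problem with parameters $s_3,s_4$, and Picard iteration gives a smooth local solution. The difference $\epsilon=\eta(\p_2F)-v_2$ vanishes on $s_1=0$ and satisfies the linear ODE $\p_1\epsilon=\d\eta(\p_1F,\eta^{-1}\epsilon)$, so it is zero.

By construction $F$ is a local diffeomorphism. As $G$ acts transitively on pairs of independent cubes, we can modify $\eta$ so that $v_1=X_0^3$ and $v_2=X_1^3$. In the coordinates $x=s_1X_0^3+s_2X_1^3+s_3X_0^2X_1+s_4X_0X_1^2$ we then have $\eta=h\,\d x$ with $h$ taking values in $H$.

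For the lower bound, the $k$-jets of coframings with $\eta_0=\Id$ form a space of dimension $16\binom{k+4}{4}-16$. For a subgroup $H'$ with $\nu=\nu(H')$, the jets of the form~\eqref{eq:form} lie in a semialgebraic set of dimension at most $(4+4+\nu)\binom{k+4}{4}+O(k^3)$. If all structures are $H'$-flat, then letting $k\to\infty$ gives $\dim H'\geqslant\nu\geqslant8$.
\end{proof}

\end{document}
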